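\documentclass{amsart}

\usepackage{amsmath,amssymb,url}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\begin{abstract}
Let $A$ be a geometrically simple abelian variety of dimension $g$ over a number field, and suppose that the center of its geometric endomorphism algebra contains the $m$th roots of unity, with $m \geq 3$ odd. We show that an abelian variety which is everywhere locally a twist of $A$ by these roots of unity need not be such a twist globally. Counterexamples exist in dimension $g$ exactly when $p^2(p-1)$ divides $2g$ for some odd prime $p$.
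\end{abstract}

\title[Odd order twists of simple abelian varieties]{The Local-Global Principle for Odd Order Twists of Simple Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\noindent
The absolute Galois group of a field $K$ is written $G_K$. Number fields are taken inside $\Qbar \subset \C$.

Let $A$ be a geometrically simple abelian variety of dimension $g$ over a field $K$ of characteristic $0$. Then $D = \End(A_{\overline{K}}) \otimes \Q$ is a division algebra, and we write $Z$ for its center. By Galois descent in the isogeny category (cf.\ \cite[\S 8]{Ribet}), the set $H^1(G_K,D^{\times})$ classifies, up to $K$-isogeny, the abelian varieties $B_{/K}$ which are geometrically isogenous to $A$. Suppose that $Z$ contains a primitive $m$th root of unity, so that $\varphi(m) \mid 2g$, and let $\mu_m \subset Z^{\times}$ be the group it generates. We call $B$ an \textbf{$m$-atic twist} of $A$ if its class comes from $H^1(G_K,\mu_m)$.

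Now let $K$ be a number field. We say that $(A,m)$ \textbf{satisfies the local-global principle} if every $B_{/K}$ which is an $m$-atic twist of $A$ over all but finitely many completions $K_v$ is an $m$-atic twist of $A$ over $K$. Otherwise we call $A$ a \textbf{counterexample of type $(g,m)$}. Counterexamples are thus geometrically simple by definition, and may be defined over any number field.

For a number field $Z$ containing $\mu_m$ and a subgroup $H \subset \Aut(Z)$, put
\[ \KK_m(Z,H) = \ker \Big( H^2(H,\mu_m) \ra H^2(H,Z^{\times}) \times \prod_{C \subset H \text{ cyclic}} H^2(C,\mu_m) \Big). \]
We call $m$ \textbf{exceptional} if $\KK_m(\Q(\mu_m),H) \neq 0$ for some $H \subset (\Z/m\Z)^{\times}$. Our main theorem determines the types of all counterexamples with $m$ odd.

\begin{thm}
\label{MAINTHM}
a) There is a counterexample of type $(g,m)$ for some odd $m \geq 3$ if and only if $p^2(p-1) \mid 2g$ for some odd prime $p$. The least such $g$ is $9$. \\
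b) Let $m \geq 3$ be odd, and let $2g = k\varphi(m)$ with $k \in \Z^+$. There is a counterexample of type $(g,m)$ if and only if at least one of the following holds: \\
(i) For some prime $p \mid m$ we have $p^2 \mid k$. \\
(ii) Some prime $p \mid m$ divides both $k$ and $\varphi(m)$. \\
(iii) The integer $m$ is exceptional. \\
In that case we may take $A$ to have complex multiplication, and take the offending $B$ to be an $m$-atic twist of $A$ over every completion. \\
c) For an odd prime $p$ and $a \geq 1$, there is a counterexample of type $(g,p^a)$ if and only if $p^{\max(a,2)}(p-1) \mid 2g$.
\end{thm}
\noindent
The problem began with quadratic twists. Fit\'e \cite{Fite}, working with reductions in place of completions, proved the local-global principle for $m = 2$ in dimension at most $3$ and showed that it can fail in dimension $4$. Ambrosi, Coppola and Fit\'e \cite{ACF} then found geometrically simple counterexamples for $m = 2$. The problem for general $m$ was taken up by Coppola, La Porta and Longo \cite{CLL}, who express it in terms of a Tate--Shafarevich set. For odd $m$ they establish the principle in a number of situations, among them all $g \leq 8$. We know of no earlier geometrically simple counterexample with $m$ odd. Theorem \ref{MAINTHM} shows that the bound $8$ is sharp and settles every larger dimension as well.

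We follow \cite{ACF} and \cite{CLL} in studying twists through the cohomology of $D^{\times}/\mu_m$. The use of Heisenberg groups to produce objects which agree on cyclic subgroups but not globally goes back to Blasius \cite{Blasius} and Larsen \cite{Larsen}. Two further ingredients give the exact list of dimensions. For the positive half we pass from $D$ to its center, so that noncommutative endomorphism algebras are covered. For the negative half we descend a simple CM abelian variety to a number field whose Galois group acts on the endomorphisms through a prescribed $p$-group. The class group of the CM field is a potential obstruction to this, and we remove it by playing complex conjugation against duality.

Theorem \ref{MAINTHM} is proved in $\S$2. In $\S$3 we give an elementary description of the squarefree exceptional integers, and we show that the number of odd $m \leq X$ which are not exceptional is asymptotic to $e^{-\gamma}X/\log\log\log X$. So for almost all odd $m$ the principle fails in every dimension in which it can be formulated. In $\S$4 we comment on the hypotheses.

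\section{The Proof}

\subsection{A Cohomological Obstruction}
\noindent
The parity of $m$ plays no role in this subsection. Let $Z$ be a number field containing $\mu_m$, and let $H \subset \Aut(Z)$.

\begin{lemma}
\label{KLEMMA}
a) If $\KK_m(Z,H) \neq 0$, then there are a prime $p \mid m$ and a Sylow $p$-subgroup $P \subset H$ with $\KK_m(Z,P) \neq 0$. Such a $P$ is not cyclic. \\
b) If the action of $H$ extends to a number field $Z' \supset Z$, then $\KK_m(Z,H) \subset \KK_m(Z',H)$. \\
c) A class in $H^2(H,\mu_m)$ which vanishes on all cyclic subgroups and on all decomposition groups of $Z/Z^H$ lies in $\KK_m(Z,H)$.
\end{lemma}
\begin{proof}
a) The group $\KK_m(Z,H)$ is killed by $m$, so it has an element of prime order $p \mid m$. The restriction of this element to $P$ is nonzero and lies in $\KK_m(Z,P)$. For cyclic $P$ the latter group is zero by definition. \\
b) This is clear. \\
c) The image of the class in $H^2(H,Z^{\times}) \subset \Br(Z^H)$ is trivial over every completion of $Z^H$. By the Albert--Brauer--Hasse--Noether Theorem it is trivial.
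\end{proof}

\begin{thm}
\label{OBSTHM}
Let $A$ be a geometrically simple abelian variety over a number field $K$, with $D \supset Z \supset \mu_m$ as in $\S$1. Write $[D:Z] = n^2$, and let $H$ be the image of $G_K$ in $\Aut(Z)$. Assume: \\
(i) We have $\gcd(m,n) = 1$. \\
(ii) We have $\KK_m(Z,H) = 0$. \\
Then $(A,m)$ satisfies the local-global principle.
\end{thm}
\begin{proof}
Let $G$ be the image of $G_K$ in $\Aut(D)$, a finite group, and let $N$ be the kernel of $G \ra H$.

Step 1: The order of $N$ is prime to $m$. Suppose that $\sigma \in N$ has prime order $p \mid m$. By the Skolem--Noether Theorem, $\sigma$ is conjugation by some $u \in D \setminus Z$ with $u^p \in Z$. Since $\mu_p \subset Z$, the field $Z(u)$ has degree $p$ over $Z$. Hence $p \mid n$, contrary to (i). It follows that for every subgroup $C \subset G$, with image $\overline{C}$ in $H$, inflation gives isomorphisms
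\begin{equation}
\label{INFEQ}
H^i(\overline{C},\mu_m) \cong H^i(C,\mu_m) \qquad (i \geq 1).
\end{equation}

Step 2: Let $B_{/K}$ be an $m$-atic twist of $A$ over almost all $K_v$. Homomorphisms of abelian varieties are unchanged under extension from $\overline{K}$ to $\overline{K_v}$. So $B$ is geometrically isogenous to $A$ and is given by a cocycle $c: G_K \ra D^{\times}$, whose restriction to a decomposition group at $v$ gives $B_{/K_v}$. Let $\overline{c}$ be the induced cocycle with values in $D^{\times}/\mu_m$. It is a coboundary on the decomposition groups at almost all $v$. Both $c$ and the action on $D$ factor through a finite quotient of $G_K$, so by the Chebotarev Density Theorem $\overline{c}$ is a coboundary on every procyclic subgroup of $G_K$. In particular $\overline{c}(\sigma) = 1$ whenever $\sigma$ acts trivially on $D$. Thus $\overline{c}$ is a cocycle on $G$, and it is a coboundary on each cyclic subgroup of $G$.

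Step 3: We lift $\overline{c}$ to a cocycle $c_0: G \ra D^{\times}$. Choose any lift $\tilde{c}: G \ra D^{\times}$ and write
\[ \tilde{c}(\sigma) \, \sigma(\tilde{c}(\tau)) = \delta(\sigma,\tau) \, \tilde{c}(\sigma\tau). \]
Since $\mu_m$ is central, $\delta$ defines a class in $H^2(G,\mu_m) = H^2(H,\mu_m)$, and this class is the obstruction to the existence of $c_0$ \cite[\S I.5.7]{Serre}. Every cyclic subgroup of $H$ is the image of a cyclic subgroup of $G$, so by Step 2 and (\ref{INFEQ}) the class vanishes on all cyclic subgroups of $H$.

Let $\delta'$ be its image in $H^2(H,Z^{\times})$. Taking reduced norms in the displayed equation shows that $n\delta'$ inflates to zero in $H^2(G,Z^{\times})$. The kernel of this inflation map is a quotient of $H^1(N,Z^{\times})^H$, so it is killed by $\# N$. Hence $\delta'$ is killed by the coprime integers $n \cdot \# N$ and $m$, and $\delta' = 0$. The class of $\delta$ therefore lies in $\KK_m(Z,H)$, and by (ii) it is zero.

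Step 4: We show that $c_0$ is a coboundary. Let $C \subset G$ be cyclic. By Step 2, $c_0|_C$ is cohomologous to a cocycle with values in $\mu_m$. By (\ref{INFEQ}), the map $H^1(C,\mu_m) \ra H^1(C,Z^{\times})$ factors through $H^1(\overline{C},Z^{\times})$, which vanishes by Hilbert's Theorem 90. So there is $b \in D^{\times}$ with $c_0(\sigma) = b^{-1}\sigma(b)$ for all $\sigma \in C$.

Consider the two $\Q$-linear representations of $G$ on $D$ in which $\sigma$ acts by
\[ x \mapsto \sigma(x) \qquad \text{and} \qquad x \mapsto c_0(\sigma)\sigma(x). \]
The map $x \mapsto b^{-1}x$ is an isomorphism between their restrictions to $C$. As $C$ is arbitrary, they have the same character. The first has the invariant vector $1$, so the second has an invariant vector $x \neq 0$. Since $D$ is a division algebra, we get $c_0(\sigma) = x\sigma(x)^{-1}$ for all $\sigma \in G$.

Finally, $c$ and $c_0$ are both lifts of $\overline{c}$, so $c = \psi c_0$ for a cocycle $\psi: G_K \ra \mu_m$. Then $c(\sigma) = x \psi(\sigma) \sigma(x)^{-1}$, and $B$ is an $m$-atic twist of $A$.
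\end{proof}

\subsection{Preliminaries on Complex Multiplication}

\begin{thm}
\label{CMTHM}
Let $E \subset \Qbar$ be an imaginary abelian number field of degree $2g \geq 18$, let $p$ be an odd prime, and let $G \subset \Gal(E/\Q)$ be a $p$-group. There are a number field $K$ and a geometrically simple abelian variety $A_{/K}$ of dimension $g$ such that: \\
a) There is a $G_K$-equivariant isomorphism $E \cong \End(A_{\overline{K}}) \otimes \Q$. \\
b) The image of $G_K$ in $\Gal(E/\Q)$ is $G$. \\
c) Every decomposition group of $G_K$ has cyclic image in $G$.
\end{thm}
\begin{proof}
Put $\Delta = \Gal(E/\Q)$, and let $\iota \in G_{\Q}$ be complex conjugation. A CM type of $E$ is a subset $\Phi \subset \Delta$ with $\Delta = \Phi \sqcup \iota\Phi$. We use the following classical facts \cite[\S\S 6--8, 12]{Shimura}. The abelian varieties of type $(E,\Phi)$ are defined over $\Qbar$ and form one isogeny class. Those with multiplication by $\OO_E$, taken up to $\OO_E$-isomorphism, form a torsor under $\Cl(E)$. If $\Phi$ has trivial stabilizer in $\Delta$, they are simple, with endomorphism algebra $E$.

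Step 1: We choose the isogeny class. There are $2^g$ CM types, and a nontrivial element of $\Delta$ fixes at most $2^{g/2}$ of them. Since $2g-1 < 2^{g/2}$ for $g \geq 9$, some $\Phi$ has trivial stabilizer. Let $\mathcal{A}$ be the corresponding isogeny class over $\Qbar$. Each $A \in \mathcal{A}$ has a unique isomorphism $\theta_A: E \ra \End(A) \otimes \Q$ of type $\Phi$, so all isogenies in $\mathcal{A}$ are $E$-linear. For $\tau \in G_{\Q}$, the action $e \mapsto \tau(\theta_A(\tau^{-1}e))$ on $\tau A$ has type $\tau\Phi\tau^{-1} = \Phi$. Thus $\tau A \in \mathcal{A}$ and
\begin{equation}
\label{THETAEQ}
\tau(\theta_A(e)) = \theta_{\tau A}(\tau e).
\end{equation}

Step 2: We find $A_0 \in \mathcal{A}$ such that the stabilizer of its isomorphism class in $G_{\Q}$ has image containing $G$. Let $\mathcal{X}$ be the finite set of isomorphism classes of $A \in \mathcal{A}$ with $\End(A) = \theta_A(\OO_E)$. It is a $\Cl(E)$-torsor under $\fa \cdot A = \fa \otimes_{\OO_E} A$. Duality acts on $\mathcal{X}$ and commutes with $G_{\Q}$. By (\ref{THETAEQ}), and because the Rosati involution is complex conjugation on $E$, we have
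\[ \tau(\fa \cdot A) = \tau(\fa) \cdot \tau A, \qquad (\fa \cdot A)^{\vee} = \iota(\fa)^{-1} \cdot A^{\vee}. \]
Let $\mathcal{Y}$ be the quotient of $\mathcal{X}$ by the prime-to-$p$ part of $\Cl(E)$. It is a torsor under an abelian $p$-group $T$, and it inherits both actions. Define $s: \mathcal{Y} \ra \mathcal{Y}$ by $s(y) = \iota(y^{\vee})$. Then $s(\fa \cdot y) = \fa^{-1} \cdot s(y)$, and since $\# T$ is odd, $s$ has a fixed point $y_0$. The action of $G_E$ commutes with that of $T$, so it is given by a homomorphism $t: G_E \ra T$.

Let $\tau \in G_{\Q}$. Write $\tau y_0 = \fa \cdot y_0$ with $\fa \in T$, and put $\nu = \iota\tau\iota^{-1}\tau^{-1}$, which lies in $G_E$. Then
\[ \fa^{-1} \cdot y_0 = s(\tau y_0) = \nu\tau \, s(y_0) = t(\nu)\fa \cdot y_0. \]
So $\fa^2 \in t(G_E)$, and as $\fa$ has odd order, $\fa \in t(G_E)$. Hence some element of $G_E \tau$ fixes $y_0$. This shows that the stabilizer of $y_0$ maps onto $\Delta$, and so it has a pro-$p$ subgroup mapping onto $G$. That subgroup acts on the fiber of $\mathcal{X} \ra \mathcal{Y}$ over $y_0$, whose cardinality is prime to $p$. It therefore fixes some $A_0 \in \mathcal{X}$.

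Step 3: We examine the obstruction to descending $A_0$. By Step 2 there is a number field $K_1$ such that $G_{K_1}$ fixes the class of $A_0$ and has image $G$ in $\Delta$. Choose isomorphisms $f_{\sigma}: \sigma A_0 \ra A_0$, locally constant in $\sigma \in G_{K_1}$, and write
\begin{equation}
\label{ALPHAEQ}
f_{\sigma} \circ \sigma(f_{\tau}) = \alpha(\sigma,\tau) \, f_{\sigma\tau}.
\end{equation}
By (\ref{THETAEQ}), $\alpha$ is a $2$-cocycle with values in $\OO_E^{\times}$, for the natural Galois action. Let $\lambda$ be a polarization of $A_0$, and define $d_{\sigma} \in E^{\times}$ by $f_{\sigma}^{\vee} \lambda f_{\sigma} = d_{\sigma} \, \sigma(\lambda)$. Pulling back $\lambda$ along the two sides of (\ref{ALPHAEQ}) gives
\[ d_{\sigma} \, \sigma(d_{\tau}) = \alpha(\sigma,\tau) \overline{\alpha(\sigma,\tau)} \, d_{\sigma\tau}. \]
So $\alpha\overline{\alpha}$ is a coboundary in $E^{\times}$. By Kronecker's Theorem $\alpha/\overline{\alpha}$ takes values in the group $\mu_w$ of all roots of unity in $E$. Thus $2[\alpha] \in H^2(G_{K_1},E^{\times})$ is the image of a class
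\[ \beta \in H^2(G_{K_1},\mu_w) = \Br(K_1)[w]. \]

Step 4: We kill the obstruction without shrinking $G$. Let $S$ be the finite set of places of $K_1$ at which $\beta$ is nonzero or $K_1E/K_1$ ramifies. For $v \in S$ choose a finite extension $M_v$ of $K_{1,v}$ which contains $E$ and splits $\beta$, and fix a finite place $v_0 \notin S$. By weak approximation and Krasner's Lemma there is a finite extension $K_2/K_1$, totally ramified at $v_0$, such that $K_2 \otimes_{K_1} K_{1,v}$ is a product of copies of $M_v$ for each $v \in S$. The condition at $v_0$ gives $K_2 \cap K_1E = K_1$, so $G_{K_2}$ has image $G$. The conditions at $S$ show that $K_2$ splits $\beta$ and that $K_2E/K_2$ is everywhere unramified.

Over $K_2$ the class $[\alpha]$ is killed by $2$, so it vanishes on a Sylow pro-$p$ subgroup of $G_{K_2}$. It then vanishes on some open subgroup $G_K \subset G_{K_2}$ containing that Sylow subgroup. The image of $G_K$ is still $G$, and $KE/K$ is unramified, which gives b) and c). After multiplying the $f_{\sigma}$ by elements of $E^{\times}$ we have $f_{\sigma} \circ \sigma(f_{\tau}) = f_{\sigma\tau}$ in the isogeny category for all $\sigma,\tau \in G_K$. By \cite[Thm. 8.2]{Ribet}, such a system exists precisely when $A_0$ is isogenous to the base change of an abelian variety $A_{/K}$. Part a) now follows from (\ref{THETAEQ}).
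\end{proof}

\begin{cor}
\label{CMCOR}
Let $E$ be an abelian number field of degree $2g$ containing $\mu_m$, and let $p \mid m$ be an odd prime. Suppose that $\KK_m(E,G) \neq 0$ for some $p$-group $G \subset \Gal(E/\Q)$. Then there are a number field $K$, a geometrically simple $A_{/K}$ of dimension $g$ with complex multiplication by $E$, and an abelian variety $B_{/K}$ which is an $m$-atic twist of $A$ over every completion of $K$ but not over $K$.
\end{cor}
\begin{proof}
Since $G$ is not cyclic, $p^2 \mid g$, so Theorem \ref{CMTHM} applies. Take $A_{/K}$ as in that theorem, and let $0 \neq \delta \in \KK_m(E,G)$. For each subgroup $C \subset G$, Hilbert's Theorem 90 gives an exact sequence
\[ 0 \ra H^1(C,E^{\times}/\mu_m) \ra H^2(C,\mu_m) \ra H^2(C,E^{\times}). \]
So $\delta$ comes from a nonzero class $\overline{c} \in H^1(G,E^{\times}/\mu_m)$ which vanishes on all cyclic subgroups.

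The inflation of $\delta$ to $G_K$ lies in $H^2(G_K,\mu_m) \subset \Br(K)$. It is zero, because the map $H^2(G,\mu_m) \ra \Br(K)$ factors through $H^2(G,E^{\times})$. Hence the inflation of $\overline{c}$ lifts to a class $c \in H^1(G_K,E^{\times})$. Let $B$ be the corresponding twist of $A$. Inflation is injective on $H^1$, so $c$ has nonzero image in $H^1(G_K,E^{\times}/\mu_m)$, and $B$ is not an $m$-atic twist of $A$. By Theorem \ref{CMTHM}c) this image vanishes on every decomposition group, so $B$ is an $m$-atic twist of $A$ over every completion.
\end{proof}

\begin{lemma}
\label{GROUPLEMMA}
Let $p$ be an odd prime, let $C$ and $C'$ be groups of order $p$, and let $G = C \times C'$ act on a cyclic group $\mu$ of order $p^a > 1$, with $C'$ acting trivially. Then some nonzero class in $H^2(G,\mu)$ vanishes on all cyclic subgroups.
\end{lemma}
\begin{proof}
\textbf{Case 1}: Suppose that $C$ acts trivially. A nontrivial alternating bilinear map $\omega: G \times G \ra \mu$ is a $2$-cocycle, and it is identically trivial on each cyclic subgroup. The associated central extension has commutator pairing $\omega^2 \neq 1$, so it does not split. \\
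\textbf{Case 2}: Suppose that $C$ acts nontrivially, so $a \geq 2$. Let $C''$ be a subgroup of order $p$ other than $C'$. It has a generator acting with exponent $1+p^{a-1}$. Its invariants are therefore $\mu^p$, and its norm acts with exponent $p + \binom{p}{2}p^{a-1} \equiv p \pmod{p^a}$. So $H^2(C'',\mu) = 0$, and since $\mu$ is finite, also $H^1(C'',\mu) = 0$. Taking $C'' = C$, we find that inflation identifies $H^2(G,\mu)$ with $H^2(C',\mu^p) = \mu^p/\mu^{p^2}$, which has order $p$. Restriction to $C'$ is the natural map $\mu^p/\mu^{p^2} \ra \mu/\mu^p$, which is trivial. So every class in $H^2(G,\mu)$ vanishes on all cyclic subgroups.
\end{proof}

\subsection{Proof of the Main Theorem}
\noindent
We begin with part b). Put $F = \Q(\mu_m)$.

Let $A$ be a counterexample of type $(g,m)$, and suppose that neither (i) nor (ii) holds. We must show that $m$ is exceptional. Use the notation of Theorem \ref{OBSTHM}, and put $e = [Z:F]$. Since $H_1(A(\C),\Q)$ is a vector space over $D$, we have $n^2 e \mid k$. As (i) fails, $\gcd(m,n) = 1$. By Theorem \ref{OBSTHM} and Lemma \ref{KLEMMA}a), there are a prime $p \mid m$, a noncyclic $p$-group $P \subset \Aut(Z)$ and a nonzero class $\delta \in \KK_m(Z,P)$.

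The order of $P$ divides $[Z:\Q]$, so $p^2 \mid k\varphi(m)$. If $p$ divided $k$, then (i) or (ii) would hold. Hence $p \nmid k$, and so $p \nmid e$. The subgroup of $P$ fixing $F$ has order dividing $e$, so $P$ acts faithfully on $F$. The norm map $Z^{\times} \ra F^{\times}$ is $P$-equivariant and is the $e$th power map on $\mu_m$. It follows that $e\delta$ vanishes in $H^2(P,F^{\times})$, and since $\delta$ has $p$-power order, so does $\delta$. Thus $\delta \in \KK_m(F,P)$, and $m$ is exceptional.

Conversely, suppose that one of (i), (ii), (iii) holds. It is enough to find an abelian number field $E_0 \supset F$ with $[E_0:F] \mid k$, a prime $p \mid m$ and a $p$-group $G \subset \Gal(E_0/\Q)$ with $\KK_m(E_0,G) \neq 0$. Indeed, let $F'$ be a cyclic extension of $\Q$ of degree $k/[E_0:F]$ which is linearly disjoint from $E_0$, and let $G$ act trivially on $F'$. Then $E = E_0F'$ has degree $2g$, and Lemma \ref{KLEMMA}b) and Corollary \ref{CMCOR} give a counterexample of the required kind.

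In case (iii) we take $E_0 = F$ and use Lemma \ref{KLEMMA}a). In the other two cases we first choose an abelian number field $E_1 \supset F$: \\
$\bullet$ In case (i), let $E_1$ be the compositum of $F$ with a cyclic extension of $\Q$ of degree $p$ not contained in $F$. \\
$\bullet$ In case (ii), let $E_1 = F$. \\
Either way $\Gal(E_1/\Q)$ has a subgroup $C$ of order $p$, and $p[E_1:F]$ divides $k$. Choose a multiple $M$ of $m$ with $E_1 \subset \Q(\mu_M)$, and let $q \nmid M$ be a prime which splits completely in
\[ \Q(\mu_M, \ \ell^{1/p} \text{ for all primes } \ell \mid M). \]
Then $q \equiv 1 \pmod{M}$, and each prime $\ell \mid M$ is a $p$th power modulo $q$. Let $F_q$ be the subfield of $\Q(\mu_q)$ of degree $p$, and put
\[ E_0 = E_1F_q, \qquad C' = \Gal(F_q/\Q), \qquad G = C \times C' \subset \Gal(E_0/\Q). \]
All decomposition groups of $E_0/E_0^G$ are cyclic: \\
$\bullet$ A prime $\ell \mid M$ splits completely in $F_q$, so the decomposition groups above $\ell$ lie in $C$. \\
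$\bullet$ The prime $q$ splits completely in $E_1$, so the decomposition groups above $q$ lie in $C'$. \\
$\bullet$ All other places are unramified. \\
Applying Lemma \ref{GROUPLEMMA} to the $p$-primary part of $\mu_m$, and then Lemma \ref{KLEMMA}c), we get $\KK_m(E_0,G) \neq 0$. This proves b).

Now let $m = p^a$. The group $(\Z/m\Z)^{\times}$ is cyclic, so $m$ is not exceptional. The criterion of part b) therefore reads $p^2 \mid k$ when $a = 1$ and $p \mid k$ when $a \geq 2$. This proves c), and the case $a = 1$ gives the sufficiency in part a). For the necessity, each of (i), (ii) and (iii) yields a prime $p \mid m$ with $p^2 \mid k\varphi(m)$; in case (iii) this follows from Lemma \ref{KLEMMA}a). Since also $p-1 \mid \varphi(m)$, we have $p^2(p-1) \mid 2g$. \qed

\begin{example}
We have $73 \equiv 1 \pmod 9$ and $3^6 \equiv -1 \pmod{73}$, so $3$ is a cube modulo $73$. We may therefore take $E_1 = \Q(\mu_9)$ and $q = 73$ above. The compositum of $\Q(\mu_9)$ and the cyclic cubic field of conductor $73$ is thus the CM field of counterexamples of types $(9,3)$ and $(9,9)$.
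\end{example}

\section{Analytic Results}
\noindent
When $m$ is exceptional, Theorem \ref{MAINTHM}b) gives a counterexample for every $g$ with $\varphi(m) \mid 2g$. No odd prime power is exceptional, but for a typical odd integer the situation is the opposite. Let $\mathcal{N}(X)$ be the number of odd integers $3 \leq m \leq X$ which are not exceptional, and let $\gamma$ be Euler's constant.

\begin{thm}
\label{ANALYTICTHM}
As $X \ra \infty$ we have
\[ \mathcal{N}(X) \sim \frac{e^{-\gamma}X}{\log\log\log X}. \]
\end{thm}

\subsection{A Preliminary Lemma}
\noindent
Let $m \geq 3$ be odd, and put $U = (\Z/m\Z)^{\times} = \Gal(\Q(\mu_m)/\Q)$. For a prime $q \mid m$, let $U_q \subset U$ be the decomposition group at $q$. It consists of the classes which are congruent to a power of $q$ modulo the prime-to-$q$ part of $m$. Consider the following condition:
\\ \\
(E) There are a prime $p \mid m$, a $p$-group $G \subset U$ acting trivially on the $p$-primary part of $\mu_m$, and a nonzero alternating bilinear form $\omega: G \times G \ra \Z/p\Z$ whose restriction to $G \cap U_q$ is zero for every prime $q \mid m$.

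\begin{lemma}
\label{EXCLEMMA}
a) If the Sylow $p$-subgroup of $U$ is cyclic for every prime $p \mid m$, then $m$ is not exceptional. \\
b) If (E) holds, then $m$ is exceptional. For squarefree $m$ the converse is also true. \\
c) If $m$ is divisible by a prime $p$ and by four distinct primes congruent to $1$ modulo $p$, then $m$ is exceptional.
\end{lemma}
\begin{proof}
a) This follows from Lemma \ref{KLEMMA}a). \\
b) Identify $\Z/p\Z$ with $\mu_p$. As in Case 1 of Lemma \ref{GROUPLEMMA}, the form $\omega$ defines a nonzero class $[\omega] \in H^2(G,\mu_m)$ which vanishes on all cyclic subgroups. Each decomposition group in $G$ is cyclic or is one of the $G \cap U_q$, so $[\omega] \in \KK_m(\Q(\mu_m),G)$ by Lemma \ref{KLEMMA}c).

Conversely, let $m$ be squarefree and exceptional. By Lemma \ref{KLEMMA}a) there are a prime $p \mid m$, a $p$-group $G \subset U$ and a nonzero class $\delta \in \KK_m(\Q(\mu_m),G) \subset H^2(G,\mu_p)$. The $p$-group $G$ acts trivially on $\mu_p$. Write the commutator pairing of $\delta$ as $2\omega$. Then $\delta - [\omega]$ is the class of an abelian extension of $G$ which splits over each cyclic direct factor of $G$, and so it splits. Thus $\delta = [\omega]$ and $\omega \neq 0$.

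Suppose that $\omega$ is nonzero on $G_q = G \cap U_q$. Then $G_q$ is not cyclic. The inertia group at $p$ has order $p-1$ and so meets $G$ trivially, whence $q \neq p$. Let $L$ be a completion of $\Q(\mu_m)^G$ above $q$. It contains $\mu_p$ and has residue characteristic different from $p$. So $H^1(G_L,\Z/p\Z)$ has dimension $2$, and by local duality the cup product on it is a nondegenerate alternating form. Since $G_q$ is a noncyclic quotient of $G_L$, we have $\omega|_{G_q} = \chi_1 \otimes \chi_2 - \chi_2 \otimes \chi_1$ for some basis $\chi_1,\chi_2$ of this space. The image of $\delta$ in $\Br(L)$ is then $2\chi_1 \cup \chi_2 \neq 0$, a contradiction. \\
c) Call the four primes $q_1,\ldots,q_4$. Let $C_i$ be the subgroup of order $p$ in the inertia group at $q_i$, and put $G = C_1 \times \cdots \times C_4$. This group acts trivially on the $p$-primary part of $\mu_m$. The group $G \cap U_q$ is cyclic unless $q$ is one of the $q_i$, and then it has rank at most $2$. So (E) imposes at most four linear conditions on the six-dimensional space of alternating forms on $G$. Now apply b).
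\end{proof}

\subsection{Proof of Theorem \ref{ANALYTICTHM}}
\noindent
Put $L_2 = \log\log X$ and $L_3 = \log\log\log X$. Erd\H{o}s \cite{Erdos} showed that the number of $m \leq X$ with $\gcd(m,\varphi(m)) = 1$ is asymptotic to $e^{-\gamma}X/L_3$. Every such $m > 2$ is odd, and by Lemma \ref{EXCLEMMA}a) it is not exceptional. This gives the lower bound.

For the upper bound we adapt his argument. Put $y = L_2/L_3$. By the sieve of Eratosthenes and Mertens' Theorem, the number of $m \leq X$ with no prime factor $p \leq y$ is
\[ X \prod_{p \leq y} \left(1-\frac{1}{p}\right) + O(2^y) \sim \frac{e^{-\gamma}X}{L_3}. \]
Now fix an odd prime $p \leq y$ and put $x = X/p$. Let $f(n)$ be the number of primes $q \mid n$ with $q \equiv 1 \pmod p$. By Lemma \ref{EXCLEMMA}c), if $m = pn$ is odd and not exceptional, then $f(n) \leq 3$. By \cite{Pomerance} we have, uniformly in $p$,
\[ R := \sum_{\substack{q \leq x \\ q \equiv 1 \ (\mathrm{mod}\ p)}} \frac{1}{q} = \frac{\log\log x}{p-1} + O(1). \]
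Since $L_2/p \geq L_3$, for large $X$ this gives $R \geq L_2/(2p) \geq 6$. The Tur\'an--Kubilius inequality \cite[Ch. III.3]{Tenenbaum} gives $\sum_{n \leq x} (f(n)-R)^2 \ll xR$, with an absolute implied constant. So the number of $n \leq x$ with $f(n) \leq 3$ is $\ll x/R \ll X/L_2$.

Summing over $p$, the number of odd $m \leq X$ which are not exceptional and have a prime factor $p \leq y$ is
\[ \ll \frac{\pi(y)X}{L_2} \ll \frac{X}{L_3^2}. \]
This is $o(X/L_3)$, and the upper bound follows. \qed

\section{Final Remarks}
\noindent
The definitions of $\S$1 make sense for any abelian variety with a Galois-stable central subgroup $\mu_m \subset D^{\times}$. Without geometric simplicity the principle fails in smaller dimension, as one sees from the representations used in \cite{Blasius} and \cite{Larsen}.

\begin{example}
Let $K \supset \Q(\mu_3)$ be a number field such that $G_K$ surjects onto the Heisenberg group of order $27$, and let $\rho,\rho': G_K \ra \GL_3(\Q(\mu_3))$ come from the two faithful irreducible representations of that group. Let $A$ and $B$ be the twists by $\rho$ and $\rho'$ of the cube of the elliptic curve $y^2 = x^3+1$. A noncentral element has the three cube roots of unity as its eigenvalues in both representations, and a central element acts by a scalar in $\mu_3$. So $B$ is a cubic twist of $A$ over almost all completions. It is not one over $K$: otherwise $\rho' \cong \rho \otimes \psi$ for a character $\psi$, whereas $\rho$ and $\rho'$ send some commutator to different scalars.
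\end{example}
\noindent
As in \cite{Fite}, one may weaken the local hypothesis by asking only that the reductions of $A$ and $B$ at almost all primes be $m$-atic twists up to isogeny. Our counterexamples remain counterexamples in that sense, since their local twisting cocycles can be taken unramified at almost all places. The positive half of Theorem \ref{MAINTHM} is proved only for completions, and we make no claim about its analogue for reductions.

Finally, the necessity of the conditions in Theorem \ref{MAINTHM}b) was proved without using that $m$ is odd, and the constructions need only that the prime $p$ be odd. So geometrically simple counterexamples exist for every $m$ which is not a power of $2$. We have not determined the exact set of dimensions for even $m$. Steps 2 and 4 in the proof of Theorem \ref{CMTHM} both divide by $2$, and a different argument would be needed to realize $2$-groups.

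\end{document}
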